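\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\newtheorem{coralpha}[teoalpha]{Corollary}
\newtheorem{quealpha}[teoalpha]{Question}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathrm N}
\newcommand{\Nt}{\widetilde{\mathrm N}}
\newcommand{\R}{\mathrm R}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title{The image of the $\ell$-adic Bloch map and its exceptional primes}
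\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective variety over a perfect field, we determine the image of the $\ell$-adic Bloch map on algebraically trivial cycle classes, in every codimension and at every prime $\ell$ invertible in the field. Modulo a submodule that is conjecturally zero, this image is the Tate module of a single abelian variety, and agrees with the correspondence niveau filtration for almost all $\ell$. We prove the standard assumption of Achter, Casalaina-Martin and Vial whenever $H^3$ has coniveau one, and so model integrally, at all primes, the third cohomology of every geometrically uniruled threefold. Finally, we compute the niveau filtration on $H^3$ for tame torus fibrations over the line. The quotient of the image of the second Bloch map by the niveau filtration can be any finite abelian group of order invertible in the field. It is already nonzero for a unirational fourfold, and four is the least possible dimension for a separably rationally connected variety.
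\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The image of the Bloch map}
Let $X$ be a smooth projective variety of dimension $d$ over a perfect field $K$, with algebraic closure $k$. For each prime $\ell$ invertible in $K$, the constructions of Bloch \cite{Bloch} and Suwa \cite{Suwa} give a map
\[
T_\ell\lambda^n:\ T_\ell\A^n(X_k)\longrightarrow H^{2n-1}(X_k,\Z_\ell(n))_\tau .
\]
Here $\A^n$ is the group of algebraically trivial cycle classes of codimension $n$, and $\tau$ denotes the quotient by torsion. The target contains two natural lattices
\[
\Nt_\ell:=\Nt^{n-1}H^{2n-1}(X_k,\Z_\ell(n))_\tau
\ \subseteq\
\N_\ell:=\N^{n-1}H^{2n-1}(X_k,\Z_\ell(n))_\tau .
\]
The first, from the correspondence niveau filtration, is spanned by the images of $H_1$ of smooth projective curves under correspondences. The second, from the coniveau filtration, consists of the classes supported in codimension $n-1$.

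The main theorem of Achter, Casalaina-Martin and Vial \cite[Thm.~8]{ACMV} says that $\im T_\ell\lambda^2=\Nt_\ell$ for almost all $\ell$, provided $X$ satisfies the \emph{standard assumption} at almost all primes. The standard assumption at $l$ asks that Murre's universal regular homomorphism $\phi^2:\A^2(X_k)\to\Ab^2_{X/K}(k)$ be bijective on $l$-primary torsion.

\begin{quealpha}\label{Q:main}
What is the image of $T_\ell\lambda^n$, for all $n$ and $\ell$, with no assumption on $X$? Is the image of $T_\ell\lambda^2$ equal to $\Nt_\ell$ for every $\ell$?
\end{quealpha}

We answer both parts. The answer to the first is as follows.

\begin{teoalpha}[The image of the Bloch map]\label{T:image}
Let $X$ be a smooth projective variety over a perfect field $K$. For every $n$ and every prime $\ell\ne\operatorname{char}K$,
\[
\im T_\ell\lambda^n=\N^{n-1}H^{2n-1}(X_k,\Z_\ell(n))_\tau .
\]
\end{teoalpha}

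With $\Q_\ell$-coefficients this is due to Suwa \cite[Prop.~5.2]{Suwa}. In characteristic zero it was proved in \cite{Walker} using Walker's Abel--Jacobi map. For $n=2$ it can also be deduced from the Merkurjev--Suslin theorem. Our proof is independent of the characteristic and of $n$. It uses class groups of singular subvarieties, and is close in spirit to \cite{Schreieder} and \cite[\S4]{SS}.

\subsection{Mazur's question with $\Z_\ell$-coefficients}
The integral form of Mazur's question \cite[Que.~7]{ACMV} asks for an abelian variety over $K$ whose Tate module is $\Nt_\ell$ for almost all $\ell$. Call a regular homomorphism $\psi:\A^n(X_k)\to A(k)$ \emph{cohomological} if $T_\ell\psi$ vanishes on $\ker T_\ell\lambda^n$ for all $\ell\ne\operatorname{char}K$. By Theorem~\ref{T:image}, such a $\psi$ induces maps $\psi_\ell:\N_\ell\to T_\ell A$. Put
\[
\R_\ell:=\bigcap_{\psi\ \text{cohomological}}\ker\psi_\ell\ \subseteq\ \N_\ell .
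\]

\begin{teoalpha}[Modeling the image]\label{T:model}
Let $X$ be a smooth projective variety over a perfect field $K$, and fix $n$. There are an abelian variety $J/K$, a surjective $\Gal(K)$-equivariant cohomological regular homomorphism $\psi:\A^n(X_k)\to J(k)$, and an integer $r\geq1$, such that for all $\ell\ne\operatorname{char}K$:
\begin{enumerate}
\item $\psi_\ell$ induces an isomorphism of Galois modules $\N_\ell/\R_\ell\simeq T_\ell J$.
\item $r\N_\ell\subseteq\Nt_\ell+\R_\ell$. In particular, $\im T_\ell\lambda^n=\Nt_\ell+\R_\ell$ if $\ell\nmid r$.
\item $\R_\ell$ is orthogonal to $\N^{d-n}H^{2d-2n+1}(X_k,\Q_\ell)$ under cup product.
\item If $n=2$, one can take $\psi=\phi^2$, and $\R_\ell=0$ if and only if $X$ satisfies the standard assumption at $\ell$.
\end{enumerate}
\end{teoalpha}

Parts (2) and (4) contain \cite[Thm.~8]{ACMV}. Part (3) gives a criterion that involves only cohomology, at a single prime.

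\begin{coralpha}[Integral models at all primes]\label{C:uniruled}
Suppose that $2n-1\le d$ and that $H^{2n-1}(X_k,\Q_{\ell_0})$ has coniveau $n-1$ for one prime $\ell_0\neq\operatorname{char}K$. Then $T_\ell J\simeq\N_\ell$ for all $\ell$, and $\im T_\ell\lambda^n=\Nt_\ell$ for almost all $\ell$.

If moreover $n=2$, then $X$ satisfies the standard assumption at every prime $l$, including $l=\operatorname{char}K$, and
\[
T_l\lambda^2\circ(T_l\phi^2)^{-1}:\ T_l\Ab^2_{X/K}\longrightarrow H^3(X_k,\Z_l(2))_\tau
\]
is an isomorphism of Galois modules. This applies to every geometrically uniruled threefold.
\end{coralpha}

For uniruled threefolds in positive characteristic, \cite[Cors.~5 and 13]{ACMV} give this isomorphism rationally, and integrally outside a finite set of primes.

We do not prove that $\R_\ell=0$ for arbitrary $X$, although the standard conjectures predict it. For a general variety in positive characteristic, we therefore obtain the comparison with $\Nt_\ell$ at almost all primes only modulo $\R_\ell$.

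\subsection{The exceptional primes}
The second part of Question~\ref{Q:main} has a negative answer. We show this by computing $\Nt^1H^3$ for a class of varieties that satisfy the standard assumption at all primes.

Let $T$ be a torus over $k(\mathbb P^1)$, split by a Galois extension whose group $G$ has order invertible in $k$, and let $\Lambda$ be its character lattice. Writing $\Lambda_H$ for the coinvariants under a subgroup $H$, define the finite group
\[
Q(\Lambda):=\operatorname{coker}\Big(\bigoplus_{g\in G}(\Lambda_{\langle g\rangle})_\tors\longrightarrow(\Lambda_G)_\tors\Big).
\]
In \S\ref{SS:models} we construct a smooth projective variety $X\to\mathbb P^1$ whose generic fiber is a toric compactification of $T$. We call it a \emph{toric model} of $T$.

\begin{teoalpha}[The niveau filtration of a torus fibration]\label{T:tori}
If $X$ is a toric model of $T$, then for every $\ell\neq\operatorname{char}k$,
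\[
H^3(X,\Z_\ell(2))\big/\Nt^1H^3(X,\Z_\ell(2))\ \simeq\ Q(\Lambda)\otimes\Z_\ell .
\]
\end{teoalpha}

After a suitable base change, this quotient is unaffected by dividing out the torsion of $H^3$. This leads to the following result.

\begin{teoalpha}[Exceptional primes]\label{T:defect}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item For every finite abelian group $\Phi$ of order invertible in $k$, there is a smooth projective separably unirational $X/k$, satisfying the standard assumption at all primes, such that
\[
\im T_\ell\lambda^2\big/\Nt^1H^3(X,\Z_\ell(2))_\tau\ \simeq\ \Phi\otimes\Z_\ell
\qquad\text{for all }\ell\ne\operatorname{char}k .
\]
For $\Phi=\Z/m$ one can take $\dim X=m^2$.
\item If $\operatorname{char}k\ne2$, the group $\Phi=\Z/2$ occurs for a smooth projective model of the fourfold
\[
(z_0^2+fz_1^2-gz_2^2-fgz_3^2)^2-4f(z_0z_1-gz_2z_3)^2=1,
\qquad f=s^2-1,\quad g=s^2+1 .
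\]
\end{enumerate}
\end{teoalpha}

Thus ``almost all'' cannot be replaced by ``all'' in \cite[Thm.~8]{ACMV}, and any finite set of primes invertible in $k$ can be exceptional. The dimension in (2) is optimal among separably rationally connected varieties. Indeed, for such threefolds $\Nt_\ell=\N_\ell$ for all $\ell$, by Voisin \cite{Voisin} over $\mathbb C$ and by Tian \cite[Thm.~5.16]{Tian} in general.

That $\Nt^1H^3$ and $\N^1H^3$ can differ was discovered by Benoist and Ottem \cite{BO}, and extended to positive characteristic by Scavia and Suzuki \cite{SS}. Ottem and Rennemo \cite{OR} found Fano examples of dimension at least six. The degree-three classes in these examples are torsion, so they disappear in the target of $T_\ell\lambda^2$, and they are detected by Steenrod operations. We use instead the $K$-theory of toric varieties, due to Merkurjev and Panin \cite{MP}, to describe all families of codimension-two cycles. Merkurjev \cite{Merkurjev} used the same $K$-theory to study Chow groups of three-dimensional tori.

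\subsection{Notation and conventions}\label{SS:notation}
The field $k$ is algebraically closed, $\ell$ is a prime invertible in $k$, and $l$ is any prime. For an abelian group $A$ we put $T_lA=\varprojlim A[l^\nu]$. We use the following facts.
\begin{enumerate}
\item[(a)] The group $\Nt^{n-1}H^{2n-1}(X,\Z_\ell(n))$ is spanned by the classes $Z_*\gamma$, where $B$ is a smooth projective curve, $Z\in\CH^n(B\times X)$ and $\gamma\in H^1(B,\Z_\ell(1))$. It contains $f_*H^1(Y,\Z_\ell(1))$ for every $f:Y\to X$ with $Y$ smooth projective of dimension $d-n+1$. It has finite index in $\N^{n-1}$ \cite[Prop.~1.1]{ACMV}.
\item[(b)] The Bloch maps commute with correspondences and with the Galois action, $\lambda^1$ is given by Kummer theory, and $\lambda^2$ is injective at every prime $l$ \cite[\S\S A.4--A.5]{ACMV}.
\item[(c)] The cokernel of $T_l\lambda^2:T_l\A^2(X)\to H^3(X,\Z_l(2))_\tau$ is torsion-free. Indeed, by (b) it embeds in the Tate module of $\operatorname{coker}\lambda^2$.
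\end{enumerate}

\section{The Bloch map and the coniveau filtration}\label{S:image}

In this section $X$ is smooth and projective over $k$. Let $i:D\hookrightarrow X$ be a reduced closed subscheme of pure codimension $n-1$. Write $\Cl(D)=\CH_{d-n}(D)$, and let $\Cl^0(D)$ be the subgroup of classes that are algebraically trivial on $D$.

\begin{lem}\label{L:Cl}
The group $\Cl^0(D)$ is divisible, and $T_\ell\Cl^0(D)=T_\ell\Cl(D)$.
\end{lem}

\begin{proof}
The group $\Cl^0(D)$ is generated by homomorphic images of Jacobians, so it is divisible.

Let $f:D'\to D$ be a disjoint union of smooth projective alterations of the components of $D$. It is finite and flat over a dense open subset. A fixed positive multiple of every prime divisor meeting this subset is a push-forward from $D'$, and only finitely many prime divisors miss it. The N\'eron--Severi group of $D'$ is finitely generated. Hence $\Cl(D)/\Cl^0(D)$ has a finitely generated subgroup with quotient of finite exponent. Its Tate module therefore vanishes, and the lemma follows by left exactness of $T_\ell$.
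\end{proof}

\begin{lem}\label{L:boundary}
There is a surjection
\[
\partial_D:H^{2n-1}_D(X,\Z_\ell(n))\longrightarrow T_\ell\Cl^0(D)
\]
such that $T_\ell\lambda^n\circ i_*\circ\partial_D$ is, up to sign, the natural map to $H^{2n-1}(X,\Z_\ell(n))_\tau$.
\end{lem}

\begin{proof}
Let $D_j$ be the components of $D$. Purity, localization and Kummer theory give
\[
E_\nu:=H^{2n-1}_D(X,\Z/\ell^\nu(n))
=\ker\Big(\bigoplus_jk(D_j)^*/\ell^\nu\xrightarrow{\ \dv\ }Z_{d-n}(D)/\ell^\nu\Big).
\]
Represent an element of $E_\nu$ by $f\in\bigoplus k(D_j)^*$, write $\dv f=\ell^\nu z$, and set $\partial_\nu f=[z]\in\Cl(D)[\ell^\nu]$. Multiplying $f$ by an $\ell^\nu$-th power changes $z$ by a principal divisor, so $\partial_\nu$ is well defined. It is surjective by the definition of rational equivalence.

Under these maps, the reduction $E_{\nu+1}\to E_\nu$ corresponds to multiplication by $\ell$. Since the $E_\nu$ are finite, $\partial_D:=\varprojlim\partial_\nu$ maps onto $T_\ell\Cl(D)$, which is $T_\ell\Cl^0(D)$ by Lemma~\ref{L:Cl}.

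By the construction of the Bloch map, $\lambda^n(i_*z)$ is, up to a universal sign, the image of $f\in E_\nu$ in $H^{2n-1}(X,\Q_\ell/\Z_\ell(n))$; see \cite[\S2]{Bloch}, and \cite{Schreieder} for the formulation with supports. The identification $H^{2n-1}(X,\Z_\ell(n))_\tau=T_\ell H^{2n-1}(X,\Q_\ell/\Z_\ell(n))$ is the limit of the maps induced by $\Z/\ell^\nu\hookrightarrow\Q_\ell/\Z_\ell$. This gives the compatibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:image}]
We may take $K=k$. Lemma~\ref{L:boundary}, applied to all $D$, shows that $\N_\ell\subseteq\im T_\ell\lambda^n$.

Conversely, let $a=(a_\nu)\in T_\ell\A^n(X)$ and fix $\nu$. Choose a cycle $z$ representing $a_\nu$. An algebraic equivalence $z\sim0$ parametrized by curves, and a rational equivalence $\ell^\nu z\sim0$, are both supported on some $D$ of pure codimension $n-1$. Then $[z]\in\Cl^0(D)[\ell^\nu]$.

By Lemma~\ref{L:Cl}, $[z]$ is the $\nu$-th component of some $b\in T_\ell\Cl^0(D)$. The $\nu$-th component of $a-i_*b$ vanishes, so $a-i_*b\in\ell^\nu T_\ell\A^n(X)$. Lemma~\ref{L:boundary} now gives
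\[
T_\ell\lambda^n(a)\in\N_\ell+\ell^\nu H^{2n-1}(X,\Z_\ell(n))_\tau .
\]
This holds for every $\nu$, and $\N_\ell$ is closed. Hence $T_\ell\lambda^n(a)\in\N_\ell$.
\end{proof}

\section{Regular homomorphisms and modeling cohomology}\label{S:model}

\subsection{Miniversal cycles and lifts along isogenies}
We need two known results on a regular homomorphism $\psi:\A^n(X_k)\to A(k)$. Its image is an abelian subvariety \cite[1.6.2]{Murre}, so assume that $\psi$ is surjective.

First, $\psi$ admits a miniversal cycle of some degree $r\ge1$. This is a class $\Gamma\in\CH^n(A\times X_k)$ with algebraically trivial fibers such that $\psi(\Gamma_a)=ra$ for all $a\in A(k)$. It induces $\Gamma_*:T_\ell A\to T_\ell\A^n(X_k)$, and by \cite[\S3.3 and \S4]{ACMV},
\begin{equation}\label{E:mini}
T_\ell\psi\circ\Gamma_*=r,\qquad \im(T_\ell\lambda^n\circ\Gamma_*)\subseteq\Nt_\ell .
\end{equation}

Second, we have the following lifting theorem.

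\begin{teo}[{\cite[Thm.~1.5, Cor.~1.6]{Walker}}]\label{T:lift}
Suppose that $A$ is defined over $K$ and that $\psi$ is surjective and Galois-equivariant. Then $\psi$ lifts along an \'etale $K$-isogeny $A'\to A$ to a surjective Galois-equivariant regular homomorphism $\psi'$ such that, for every prime $l$, the map $T_l\psi'$ is surjective and $(\ker\psi')[l^\infty]$ is divisible.
\end{teo}

For $\psi=\phi^2$ the isogeny has a section, by the universal property, and so is an isomorphism. Thus the conclusions of Theorem~\ref{T:lift} hold for $\phi^2$ itself.

\subsection{Construction of the abelian variety}
We adapt the dimension argument of Saito and Murre \cite[\S2]{Murre}.

\begin{proof}[Proof of Theorem~\ref{T:model}]
If $\psi$ is cohomological and surjective onto $A(k)$, then $\psi_\ell$ has finite cokernel by \eqref{E:mini}. Hence $2\dim A\le b_{2n-1}(X)$. Choose such a $\psi$ with $\dim A$ maximal.

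Let $\psi'$ be another cohomological regular homomorphism. By maximality, the projection from the image of $(\psi,\psi')$ to $A$ is an isogeny. Isogenies are injective on Tate modules, so $\ker\psi_\ell\subseteq\ker\psi'_\ell$. Therefore
\begin{equation}\label{E:kernel}
\ker\psi_\ell=\R_\ell\quad\text{whenever $\dim A$ is maximal.}
\end{equation}

We next descend to $K$. Let $K'/K$ be a finite Galois extension over which $A$ and a miniversal cycle $\Gamma$ are defined. For $\sigma\in\Gal(K')$, the conjugate $\psi^\sigma=\sigma\psi\sigma^{-1}$ is cohomological and agrees with $\psi$ on every $\Gamma_a$. So the image of $(\psi,\psi^\sigma)$ contains the diagonal of $A\times A$, and equals it by maximality. Thus $\psi$ is $\Gal(K')$-equivariant.

The conjugates of $\psi$ now define a $\Gal(K)$-equivariant cohomological regular homomorphism to the Weil restriction of $A$ from $K'$ to $K$. Its image is defined over $K$ and surjects onto $A$ over $k$, so it has maximal dimension. Apply Theorem~\ref{T:lift} to this homomorphism, and denote the result by $\psi:\A^n(X_k)\to J(k)$. It is still cohomological, and each $\psi_\ell$ is surjective. Together with \eqref{E:kernel}, this proves (1).

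Let $r$ be the degree of a miniversal cycle for $\psi$. By \eqref{E:mini}, $rT_\ell J\subseteq\psi_\ell(\Nt_\ell)$, which proves (2).

Let $B$ be a smooth projective curve and $\Delta\in\CH^{d-n+1}(X_k\times B)$. By \S\ref{SS:notation}(b), the regular homomorphism $\Delta_*:\A^n(X_k)\to\Pic^0(B)$ is cohomological, and the map it induces on $\N_\ell$ is the cohomological action of $\Delta$. Hence $\R_\ell$ is orthogonal to $\Delta^*H^1(B,\Q_\ell)$. These spaces span $\N^{d-n}H^{2d-2n+1}(X_k,\Q_\ell)$ by \S\ref{SS:notation}(a). This proves (3).

If $n=2$, every regular homomorphism is cohomological, since $T_\ell\lambda^2$ is injective. So we may take $\psi=\phi^2$, and then $\R_\ell\simeq T_\ell\ker\phi^2$. The group $(\ker\phi^2)[\ell^\infty]$ is divisible, so it vanishes exactly when its Tate module does. Since $\phi^2$ is surjective on torsion \cite[Lem.~3.6]{ACMV}, this proves (4).
\end{proof}

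\begin{proof}[Proof of Corollary~\ref{C:uniruled}]
By hard Lefschetz, $H^{2d-2n+1}(X_k,\Q_{\ell_0})$ has coniveau $d-n$. Theorem~\ref{T:model}(3) and Poincar\'e duality give $\R_{\ell_0}=0$, so $2\dim J=b_{2n-1}(X)$. This Betti number is independent of $\ell$. By Theorem~\ref{T:model}(1), the torsion-free module $\R_\ell$ has rank zero for every $\ell$. The first assertion follows.

Now let $n=2$. By \cite[Prop.~6.1]{ACMV}, the hypothesis yields an abelian variety $A$ and a class $\Gamma\in\CH^2(A\times X)$ inducing isomorphisms $T_lA\otimes\Q_l\simeq H^3(X_k,\Q_l(2))$ for all $l$, including the characteristic. The homomorphism $A\to\Ab^2_{X/K}$ defined by $\Gamma$ is an isomorphism on rational $\ell_0$-adic Tate modules, hence an isogeny. So $T_l\Ab^2_{X/K}$ and $H^3(X_k,\Z_l(2))_\tau$ have the same rank for every $l$. Consider
\[
T_l\Ab^2_{X/K}\twoheadleftarrow T_l\A^2(X_k)\hookrightarrow H^3(X_k,\Z_l(2))_\tau .
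\]
The first map is surjective by Theorem~\ref{T:lift}. The second is injective with torsion-free cokernel by \S\ref{SS:notation}(b),(c). Comparing ranks, both are isomorphisms. The divisible group $(\ker\phi^2)[l^\infty]$ thus has zero Tate module, and so vanishes.

Finally, $H^3$ of a geometrically uniruled threefold has coniveau one rationally, by decomposition of the diagonal \cite[Thm.~12]{ACMV}.
\end{proof}

\section{Torus fibrations and the correspondence niveau filtration}\label{S:tori}

In this section we prove Theorem~\ref{T:tori}.

\subsection{Toric models}\label{SS:models}
Put $C=\mathbb P^1_k$. Let $\widetilde C\to C$ be a Galois cover of smooth projective connected curves, whose group $G$ has order invertible in $k$. Let $\Lambda$ be a $G$-lattice, and $T$ the corresponding torus over $k(C)$.

By \cite{CTHS}, the split torus $\Spec k[\Lambda]$ has a smooth projective toric compactification $F$ to which the action of $G$ extends. There is an exact sequence of $G$-lattices
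\begin{equation}\label{E:flasque}
0\longrightarrow\Lambda\longrightarrow P\longrightarrow M\longrightarrow0,
\end{equation}
where $P$ is the permutation lattice on the boundary divisors and $M=\Pic F$. By a theorem of Voskresenski\u\i\ \cite[Prop.~6]{CTS}, $M$ is flasque. This means that $M_H$ is torsion-free for every subgroup $H\subseteq G$.

The stabilizers of $G$ on $\widetilde C\times F$ are cyclic of invertible order. So $(\widetilde C\times F)/G$ has a projective resolution $X$ that is an isomorphism over the image of the free locus; in positive characteristic, see \cite{Bergh}. This is a \emph{toric model} of $T$.

Fix a nonempty affine open $U\subset C$ over which the cover is \'etale, with preimage $\widetilde U$. Then $X_U=(\widetilde U\times F)/G$. We view $M$ and $M_\ell=M\otimes\Z_\ell$ as local systems on $U$.

For a smooth connected curve $D\to U$, put $X_D=D\times_UX_U$. The variety $F$ has no odd cohomology, and $H^2(F,\Z_\ell(1))=M_\ell$. If $D$ is affine, the Leray spectral sequence therefore gives
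\begin{equation}\label{E:Leray}
\begin{gathered}
H^2(X_D,\Z_\ell(1))=H^0(D,M_\ell),\qquad H^3(X_D,\Z_\ell(2))=H^1(D,M_\ell(1)),\\
H^3_c(X_D,\Z_\ell(2))=H^1_c(D,M_\ell(1)).
\end{gathered}
\end{equation}
These identifications respect cup products with classes from $D$, and traces along finite maps of curves.

The identity of the torus is a $G$-fixed point of $F$. Rigidifying at this point, every $m\in M^H$ is represented by an $H$-equivariant line bundle on $F$. It is therefore the class of a line bundle on $X_{\widetilde U/H}$.

\subsection{Codimension-two cycles on the generic fiber}
Write $E=k(C)$, and let $X_E$ be the generic fiber of $X\to C$.

\begin{lem}\label{L:constant}
Let $B$ be a smooth connected curve over $k$, and put $L=k(B\times C)$. Then $\CH^2(X_E)\to\CH^2(X_E\times_EL)$ is surjective.
\end{lem}

\begin{proof}
We first treat $K_0$, following the idea of \cite{MP}. Cox's construction \cite{Cox} presents $F$ as the quotient of an open subset of an affine space by a free action of $\Spec k[M]$. The coordinates are indexed by the boundary divisors, and the construction is $G$-equivariant. Twisting by $k(\widetilde C)/E$ gives an $E$-torus $S$ with character lattice $M$, a linear representation $\mathbb V$ of $S$, and an invariant open subset $W\subseteq\mathbb V$ that is an $S$-torsor over $X_E$.

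By homotopy invariance and localization in equivariant $K$-theory \cite{Thomason}, the map
\[
R(S_L)=K_0^{S}(\mathbb V_L)\longrightarrow K_0^{S}(W_L)=K_0(X_E\times_EL)
\]
from the representation ring is surjective. Irreducible representations of a torus correspond to Galois orbits of characters. Since $B\times\widetilde C$ is irreducible, we have $R(S)=\Z[M]^G=R(S_L)$. Hence $K_0(X_E)\to K_0(X_E\times_EL)$ is surjective.

For an integral subvariety $Z$ of codimension two in a smooth variety, $[Z]=-c_2(\mathcal O_Z)$ \cite[Ex.~15.3.1]{Fulton}. Chern classes commute with extension of scalars, so the lemma follows.
\end{proof}

\begin{rem}\label{R:unirational}
The smooth surjection $W\to X_E$ shows that $X$ is separably unirational. In particular, $X$ satisfies the standard assumption at all primes \cite[Prop.~3.8(2)]{ACMV}.
\end{rem}

\subsection{Tube classes}
Poincar\'e duality on $U$ identifies
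\[
V:=H^1_c(U,M_\ell(1))
\]
with the continuous homology group $H_1(\pi_1(U),M_\ell)$. A \emph{tube class} is an element $g_*(\gamma\otimes m)\in V$, where $g:D\to U$ is a finite morphism from a smooth connected curve, $\gamma\in H^1_c(D,\Z_\ell(1))$ and $m\in H^0(D,M)$. Let $V_0\subseteq V$ be the span of the tube classes.

\begin{lem}\label{L:tubes}
The submodule $V_0$ is spanned by tube classes with $D=\widetilde U/H$, for subgroups $H\subseteq G$. The map $V\to H_1(G,M_\ell)$ induces an isomorphism $V/V_0\simeq Q(\Lambda)\otimes\Z_\ell$.
\end{lem}

\begin{proof}
Under duality, $g_*$ is induced by $\pi_1(D)\to\pi_1(U)$. The Hochschild--Serre sequence
\[
H_1(\pi_1(\widetilde U),\Z_\ell)\otimes M\longrightarrow V\longrightarrow H_1(G,M_\ell)\longrightarrow0
\]
shows that the kernel of the second map is spanned by tube classes with $D=\widetilde U$. For general $D$, let $H$ be the image of $\pi_1(D)$ in $G$. In $H_1(G,M_\ell)$, the tube classes from $D$ span the image of $H_1(H,\Z_\ell)\otimes M^H$, as do those from $\widetilde U/H$. This proves the first assertion.

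The group $H_1(H,\Z)$ is generated by the images of cyclic subgroups. If $H$ is cyclic, then $H_1(H,\Z)\otimes M^H\to H_1(H,M)$ is surjective. Hence
\begin{equation}\label{E:coker}
V/V_0\simeq\operatorname{coker}\Big(\bigoplus_{H\text{ cyclic}}H_1(H,M)\to H_1(G,M)\Big)\otimes\Z_\ell .
\end{equation}
For any $H$, the group $H_1(H,M)$ is finite and $P_H$ is torsion-free. So \eqref{E:flasque} gives an exact sequence
\[
H_1(H,P)\longrightarrow H_1(H,M)\longrightarrow(\Lambda_H)_\tors\longrightarrow0,
\]
functorial in $H$. By Shapiro's lemma, $H_1(G,P)$ is generated by the images of the groups $H_1(H,P)$ with $H$ cyclic. The cokernel in \eqref{E:coker} is therefore $Q(\Lambda)$.
\end{proof}

For $s\in C\smallsetminus U$, let $I_s$ be the absolute inertia group at $s$. There is an exact sequence
\begin{equation}\label{E:loc}
\bigoplus_sH^0(I_s,M_\ell(1))\longrightarrow V\xrightarrow{\ \rho\ }H^1(U,M_\ell(1))\longrightarrow\bigoplus_sH^1(I_s,M_\ell(1)).
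\end{equation}
The group $H^1(I_s,M_\ell(1))=(M_\ell)_{I_s}$ is torsion-free, since $M$ is flasque.

\begin{lem}\label{L:kerrho}
We have $\ker\rho\subseteq V_0$.
\end{lem}

\begin{proof}
Let $H\subseteq G$ be the stabilizer of a point $\tilde s$ above $s$, so that $H^0(I_s,M_\ell(1))=\Z_\ell(1)\otimes M^H$. The map $\widetilde C/H\to C$ is \'etale at the image $s'$ of $\tilde s$. The image of $\zeta\otimes m$ in $V$ is therefore $g_*(\gamma\otimes m)$, where $g:\widetilde U/H\to U$ and $\gamma\in H^1_c(\widetilde U/H,\Z_\ell(1))$ is the boundary class of $\zeta$ at $s'$.
\end{proof}

\subsection{The third cohomology of a toric model}
Consider the restriction map
\[
j^*:H^3(X,\Z_\ell(2))\longrightarrow H^3(X_U,\Z_\ell(2))=H^1(U,M_\ell(1)).
\]
We will use weights in the following form. Descend all the varieties involved to a finitely generated field. By Deligne's theorem $H^3(X,\Q_\ell(2))$ is pure of weight $-1$. So it has no nonzero subquotient on which an open subgroup of the Galois group acts trivially.

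\begin{lem}\label{L:restriction}
The image of $j^*$ is $\rho(V)$, and its kernel is contained in $\Nt^1H^3(X,\Z_\ell(2))$.
\end{lem}

\begin{proof}
By \eqref{E:Leray}, $V=H^3_c(X_U,\Z_\ell(2))$, so $\rho$ factors through $j^*$. The last term of \eqref{E:loc} is torsion-free and is fixed by an open subgroup of the Galois group. By weights, $H^3(X,\Z_\ell(2))$ maps to zero in it. Thus $\im j^*=\rho(V)$.

Let $Y=X\smallsetminus X_U$, with components $Y_i$. The group $H^2(X_U,\Z_\ell(1))=M_\ell^G$ is spanned by classes of line bundles, and these extend to $X$. Hence $H^3_Y(X,\Z_\ell(2))$ injects into $H^3(X,\Z_\ell(2))$, with image $\ker j^*$. Choose disjoint smooth dense open subsets $Y_i^\circ\subseteq Y_i$ that are open in $Y$. By purity, $H^3_Y(X,\Z_\ell(2))$ also injects into $\bigoplus_iH^1(Y_i^\circ,\Z_\ell(1))$.

By Gabber's theorem \cite[Thm.~2.1]{IT}, there are alterations $f_i:Y_i'\to Y_i$ of degrees $e_i$ prime to $\ell$, with $Y'_i$ smooth and projective. Let $a\in H^3_Y(X,\Z_\ell(2))$, and pull it back to $H^1(f_i^{-1}Y_i^\circ,\Z_\ell(1))$. Its residues along the boundary divisors lie in a sum of copies of $\Z_\ell$, so they vanish by weights. The pull-back thus extends to a class $a_i\in H^1(Y_i',\Z_\ell(1))$.

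The classes $a$ and $\sum_ie_i^{-1}f_{i*}a_i$ of $H^3_Y(X,\Z_\ell(2))$ agree on every $Y_i^\circ$, so they are equal. We conclude by \S\ref{SS:notation}(a).
\end{proof}

\begin{pro}[Families of cycles give exactly the tube classes]\label{P:key}
We have
\[
j^*\,\Nt^1H^3(X,\Z_\ell(2))=\rho(V_0).
\]
\end{pro}

\begin{proof}
For a smooth affine curve $D$ with smooth compactification $\overline D$, the map $H^1_c(D,\Z_\ell(1))\to H^1(\overline D,\Z_\ell(1))$ is surjective. So $\rho(V_0)$ is spanned by the classes
\begin{equation}\label{E:tube}
g_*(\gamma|_D\otimes m),\qquad \gamma\in H^1(\overline D,\Z_\ell(1)),\quad m\in H^0(D,M),
\end{equation}
with $g:D\to U$ finite. By Lemma~\ref{L:tubes}, the curves $D=\widetilde U/H$ suffice.

For such a $D$, choose a divisor on $X_D$ with class $m$. The variety $X_D$ is a closed hypersurface of $\overline D\times X_U$, so the closure of this divisor is a cycle $Z\in\CH^2(\overline D\times X)$. By the projection formula, $j^*Z_*\gamma$ is the class \eqref{E:tube}. This proves the inclusion $\supseteq$.

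Conversely, let $B$ be a smooth projective connected curve, $Z\in\CH^2(B\times X)$ and $\gamma\in H^1(B,\Z_\ell(1))$. Let $p:B\times X_U\to X_U$ be the projection. It is proper, so $j^*Z_*\gamma=p_*(\gamma\cup[Z|_{B\times X_U}])$. By Lemma~\ref{L:constant} and localization,
\[
Z|_{B\times X_U}=p^*Z_0+\sum_in_iZ_i\quad\text{in }\CH^2(B\times X_U),
\]
where $Z_0\in\CH^2(X_U)$ and the $Z_i$ are integral subvarieties that do not dominate $B\times U$.

The term $p^*Z_0$ contributes zero, because $p_*\gamma=0$. If $Z_i$ maps to a point of $B\times U$, then $\gamma\cup[Z_i]=0$. Otherwise $Z_i$ maps onto a closed curve in $B\times U$. Let $D$ be the normalization of this curve. Then $Z_i$ is the push-forward of a divisor $\Theta$ on the smooth variety $X_D$. Its contribution is $h_*(\gamma|_D\cup[\Theta])$, where $h:X_D\to X_U$ is the projection. There are two cases.

If $D=B\times\{u\}$, then $h$ factors as $B\times F\to F\to X_U$. The contribution factors through $H^1(F,\Z_\ell(1))=0$.

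Otherwise $g:D\to U$ is proper and nonconstant, hence finite. By \eqref{E:Leray}, the contribution is $g_*(\gamma|_D\otimes m)$, where $m$ is the class of $\Theta$ on the fibers. The map $D\to B$ extends to $\overline D$, so this class has the form \eqref{E:tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tori}]
Lemma~\ref{L:restriction} and Proposition~\ref{P:key} give the first isomorphism below. Lemmas~\ref{L:kerrho} and~\ref{L:tubes} give the other two:
\[
H^3(X,\Z_\ell(2))/\Nt^1\ \simeq\ \rho(V)/\rho(V_0)\ \simeq\ V/V_0\ \simeq\ Q(\Lambda)\otimes\Z_\ell .\qedhere
\]
\end{proof}

\section{Norm-one tori and the exceptional primes}\label{S:defect}

We keep the notation of \S\ref{S:tori}. It remains to deal with the torsion of $H^3$, and to compute $Q(\Lambda)$ in examples.

\begin{pro}[Removing torsion by base change]\label{P:basechange}
Let $q:C'=\mathbb P^1\to C$ be a finite morphism whose degree $e$ annihilates $Q(\Lambda)$. Assume that $k(C')$ and $k(\widetilde C)$ are linearly disjoint over $k(C)$. If $X'$ is a toric model of $T_{k(C')}$, then for all $\ell$,
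\[
\im T_\ell\lambda^2\big/\Nt^1H^3(X',\Z_\ell(2))_\tau\ \simeq\ Q(\Lambda)\otimes\Z_\ell .
\]
\end{pro}

\begin{proof}
The pulled-back cover is connected with group $G$, so Theorem~\ref{T:tori} applies to $X'$ with the same $\Lambda$. By Theorem~\ref{T:image}, $\im T_\ell\lambda^2$ contains $\Nt_\ell$, and so has finite index in $H^3(X',\Z_\ell(2))_\tau$. By \S\ref{SS:notation}(c), it is the whole group. It therefore suffices to show that every torsion class $t'\in H^3(X',\Z_\ell(2))$ maps to zero in $Q(\Lambda)\otimes\Z_\ell$.

Put $U'=q^{-1}U$, and use primes for the other objects attached to $X'$. The group $H^1(\widetilde U',\Z_\ell(1))\otimes M$ is torsion-free. By inflation--restriction, $j'^*t'$ comes from the finite group $H^1(G,M_\ell(1))$. So $j'^*t'=q^*t$ for a torsion class $t\in H^1(U,M_\ell(1))$. The last term of \eqref{E:loc} is torsion-free, so $t=\rho(v)$ for some $v\in V$. Then $j'^*t'=\rho'(q^*v)$.

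The map $V'\to H_1(G,M_\ell)$ factors through $q_*:V'\to V$. Hence the image of $t'$ in $Q(\Lambda)\otimes\Z_\ell$ is that of $q_*q^*v=ev$, which is zero.
\end{proof}

The norm-one torus of a Galois extension with group $G$ has character lattice
\[
\Lambda(G)=\Z[G]\Big/\Z\sum_{g\in G}g .
\]

\begin{lem}\label{L:normone}
The group $Q(\Lambda(G))$ is cyclic of order $|G|/\exp(G)$, where $\exp(G)$ is the exponent of $G$.
\end{lem}

\begin{proof}
For a subgroup $H$, we have $\Lambda(G)_H=\Z[H\backslash G]/\Z|H|\nu_H$, where $\nu_H$ is the sum of the cosets. Its torsion subgroup is generated by $\nu_H$. The image of $\nu_H$ in $\Lambda(G)_G=\Z/|G|$ is $[G:H]$. The greatest common divisor of the indices of the cyclic subgroups is $|G|/\exp(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:defect}]
Write $\Phi=\bigoplus_i\Z/m_i$. Let $u$ be a coordinate on $C$, and choose elements $a_i,b_i\in k^*$, all distinct. The Kummer extension
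\[
E_i=k(u)\big(\sqrt[m_i]{u-a_i},\ \sqrt[m_i]{u-b_i}\big)
\]
has group $G_i=(\Z/m_i)^2$, and the compositum of the $E_i$ has group $G=\prod G_i$. Let $T$ be the product of the norm-one tori of the $E_i$, so that $\Lambda=\bigoplus\Lambda(G_i)$. The group $Q(\Lambda)$ is additive in $\Lambda$, and depends only on the image of $G$ in $\operatorname{Aut}(\Lambda)$. Lemma~\ref{L:normone} thus gives $Q(\Lambda)\simeq\Phi$.

Define $q$ by $u=s^{|\Phi|}$. It is totally ramified over $u=0$, where the compositum is unramified, so the two extensions are linearly disjoint. Let $X$ be a toric model of $T_{k(s)}$. Proposition~\ref{P:basechange} and Remark~\ref{R:unirational} show that $X$ has the properties in (1). If $\Phi=\Z/m$, then $\dim T=m^2-1$ and $\dim X=m^2$.

For (2), take $m=2$, $a_1=1$ and $b_1=-1$. Then $T_{k(s)}$ is the norm-one torus of $k(s)(\sqrt f,\sqrt g)$. The equation in the statement says that $z_0+z_1\sqrt f+z_2\sqrt g+z_3\sqrt{fg}$ has norm one.
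\end{proof}

\begin{rem}[Universal cycles]
Under the standard assumption, the degree of a miniversal cycle for $\phi^2$ annihilates $\im T_\ell\lambda^2/\Nt_\ell$ \cite[Thm.~4.2]{ACMV}. For the varieties of Theorem~\ref{T:defect}, every such degree is therefore divisible by the exponent of $\Phi$. In particular, the fourfold in (2) has no universal codimension-two cycle.
\end{rem}

\begin{thebibliography}{CTHS05}

\bibitem[ACMVa]{ACMV}
J.~D. Achter, S.~Casalaina-Martin and C.~Vial, \emph{On the image of the second $l$-adic Bloch map}, arXiv:2007.07180.

\bibitem[ACMVb]{Walker}
J.~D. Achter, S.~Casalaina-Martin and C.~Vial, \emph{The Walker Abel--Jacobi map descends}, Math. Z. \textbf{300} (2022); arXiv:2101.07506.

\bibitem[BO21]{BO}
O.~Benoist and J.~C. Ottem, \emph{Two coniveau filtrations}, Duke Math. J. \textbf{170} (2021), 2719--2753.

\bibitem[Ber17]{Bergh}
D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017), 1257--1315.

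\bibitem[Blo79]{Bloch}
S.~Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979), 107--127.

\bibitem[CTHS05]{CTHS}
J.-L. Colliot-Th\'el\`ene, D.~Harari and A.~N. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005), 161--170.

\bibitem[CTS77]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[Cox95]{Cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[IT14]{IT}
L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque \textbf{363--364} (2014), 167--212.

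\bibitem[Mer08]{Merkurjev}
A.~S. Merkurjev, \emph{$R$-equivalence on three-dimensional tori and zero-cycles}, Algebra Number Theory \textbf{2} (2008), 69--89.

\bibitem[MP97]{MP}
A.~S. Merkurjev and I.~A. Panin, \emph{$K$-theory of algebraic tori and toric varieties}, $K$-Theory \textbf{12} (1997), 101--143.

\bibitem[Mur85]{Murre}
J.~P. Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, Lecture Notes in Math. \textbf{1124}, Springer, 1985, 216--261.

\bibitem[OR24]{OR}
J.~C. Ottem and J.~V. Rennemo, \emph{Fano varieties with torsion in the third cohomology group}, with an appendix by J.~Koll\'ar, J. Reine Angew. Math. (2024); arXiv:2309.10793.

\bibitem[SS]{SS}
F.~Scavia and F.~Suzuki, \emph{Two coniveau filtrations and algebraic equivalence over finite fields}, arXiv:2304.08560.

\bibitem[Sch23]{Schreieder}
S.~Schreieder, \emph{Refined unramified cohomology of schemes}, Compos. Math. \textbf{159} (2023), 1466--1530.

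\bibitem[Suw88]{Suwa}
N.~Suwa, \emph{Sur l'image de l'application d'Abel--Jacobi de Bloch}, Bull. Soc. Math. France \textbf{116} (1988), 69--101.

\bibitem[Tho87]{Thomason}
R.~W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. \textbf{113}, Princeton Univ. Press, 1987, 539--563.

\bibitem[Tia25]{Tian}
Z.~Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2211.15915.

\bibitem[Voi22]{Voisin}
C.~Voisin, \emph{On the coniveau of rationally connected threefolds}, Geom. Topol. \textbf{26} (2022), 2731--2772.

\end{thebibliography}

\end{document}
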